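\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{repr}{The representation problem for exchange rings}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pow}{\mathcal{P}}
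\newcommand{\La}{\Lambda}
\newcommand{\jz}{$(\vee,0)$}
\newcommand{\jzu}{$(\vee,0,1)$}

\begin{document}

\title[Ideal semilattices of exchange rings]
{Every distributive semilattice is the ideal semilattice of an exchange ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every distributive \jzu-semilattice, of any cardinality, is
isomorphic to the monoid $\rV(R)$ of finitely generated projective modules
over an exchange ring $R$. The ring can be taken to be a clean, hereditary
algebra over any given field. We obtain two characterizations:
\begin{itemize}
\item[---] The lattices of idempotent-generated ideals of unital exchange
rings are exactly the distributive algebraic lattices with compact unit.

\item[---] For a lower finite poset $I$, all $I$-indexed diagrams of
distributive \jzu-semilattices lift to exchange rings if{f} any two elements
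of $I$ with a common upper bound and a common lower bound have a meet.
\end{itemize}
The analogues of the first statement for von~Neumann regular rings and for
congruence lattices of lattices are known to fail with $\aleph_2$ compact
elements. Our proof rests on an amalgamation theorem for arbitrary families
of modules over free algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The finitely generated ideals of a von~Neumann regular ring form a
distributive semilattice. The question of which distributive semilattices
arise in this way is the ring-theoretical companion of Dilworth's Congruence
Lattice Problem, see \cite{GoWe}. The known answers depend heavily on
cardinality.
\begin{itemize}
\item[---] Locally matricial algebras represent all countable distributive
\jz-semilattices (G.\,M. Bergman \cite{Berg86}) and all distributive lattices
with zero (P.~R\r{u}\v{z}i\v{c}ka \cite{Ruzi04}).

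\item[---] In size $\aleph_1$, regular rings still represent everything, but
regular rings of finite stable rank do not. Both results are due to F.~Wehrung
\cite{Wehr00,Wehr04}.

\item[---] In size $\aleph_2$, there are distributive semilattices represented
by no regular ring \cite{Wehr98,Wehr99}. Ideals of arbitrary rings, normal
subgroups of groups, and submodules of modules also fail in that size
\cite{RTW}, and so do congruences of lattices \cite{Wehr07,Ruzi08}.
\end{itemize}

The negative result of \cite{Wehr04} is proved for the larger class of
\emph{exchange rings}, which also contains the C*-algebras of real rank zero.
For an exchange ring $R$, the ideals generated by finitely many idempotents
form a distributive semilattice, which we call the \emph{ideal semilattice}
of $R$. It is the maximal semilattice quotient $\nabla\rV(R)$ of the monoid
$\rV(R)$ of finitely generated projective modules. The paper \cite{Wehr04}
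exhibits a distributive semilattice $S_{\omega_1}$ which is not the ideal
semilattice of any exchange ring \emph{of finite stable rank}. This leaves
the following question.

\begin{repr}
Which distributive semilattices are ideal semilattices of exchange rings?
\end{repr}

This is the ideal-theoretical part of the realization problem, which asks for
the refinement monoids of the form $\rV(R)$, see \cite{Ara09}. Recent positive
results on realization, such as \cite{ABP,ABCPV}, deal with countable monoids.
The work closest to ours is Wehrung's paper \cite{Wehr13}. There, one
particular cube of simplicial monoids is lifted by exchange rings with nonzero
radical. This yields an exchange ring of size $\aleph_3$ whose monoid is not
that of any regular ring. So exchange rings escape at least some of the known
obstructions. We prove that, for semilattices, there is no obstruction at all.

\begin{main}
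Let $K$ be a field and let $S$ be a distributive \jzu-semilattice. Then there
exists an exchange $K$-algebra $R$ with $\rV(R)\cong S$. It can be chosen
clean, hereditary, and a universal localization of a free $K$-algebra.
\end{main}

To our knowledge, exchange rings were not previously known to represent all
distributive semilattices of size $\aleph_2$. Our method is specific to
semilattices, and it does not settle the realization problem for general
refinement monoids.

A semilattice of size $\aleph_1$ can be represented by amalgamating two rings
at a time. Larger semilattices lead to cubes of arbitrary dimension, and
\emph{equations} cannot be amalgamated along cubes. For instance, the
requirements $x=y$, $y=z$, $x\neq z$ agree on each shared variable, and yet
they are contradictory. We therefore retain, from a module over a free
algebra, only the list of the matrices that act injectively on it and the list
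of those that act surjectively. These data turn out to amalgamate along
\emph{any} family of sets of variables (Theorem~\ref{T:Amalg}). They suffice
to place an element in the Jacobson radical, and for the functor $\rV$ that is
as good as making it zero.

Sections~\ref{S:Ind} and \ref{S:Amalg} are devoted to the amalgamation theorem.
The classical ideas behind them are the Schreier technique of J.~Lewin
\cite{Lewi}, Bergman's analysis of induced modules \cite{Berg74},
A.\,H.~Schofield's theory of universal localizations of hereditary rings
\cite{Scho}, and the transfinite method for making $\Ext$ vanish, as in
\cite{EkTr}. Section~\ref{S:Blocks} constructs the rings that lift finite
Boolean semilattices. In Section~\ref{S:Main} we prove the Main Theorem, in a
stronger form for diagrams (Theorem~\ref{T:Main}), and in
Section~\ref{S:Exple} we show that its hypothesis on the index poset is
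necessary (Theorem~\ref{T:Posets}). Section~\ref{S:Coroll} gives the
consequences for ideal lattices, and Section~\ref{S:Pbs} lists some problems.

\section{Basic concepts}\label{S:Basic}

We fix a field $K$. Rings and their homomorphisms are unital, except in
Corollary~\ref{C:Nonunital}. We denote by $\rV(R)$ the monoid of isomorphism
classes of finitely generated projective right $R$-modules. The functor $\rV$
preserves direct limits and finite products. For a commutative monoid $M$, we
denote by $\nabla M$ its maximal semilattice quotient. The \emph{support} of
an idempotent $e\in R$ is the class of $eR$ in $\nabla\rV(R)$. An idempotent
lies in the ideal generated by idempotents $e_1,\dots,e_n$ if{f} its support
is below the join of their supports.

A ring $R$ is an \emph{exchange ring}, if for every $x\in R$ there is an
idempotent $g\in xR$ with $1-g\in(1-x)R$. This condition is left-right
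symmetric, and it holds if $R$ is \emph{clean}, that is, if every element is
the sum of an idempotent and a unit \cite{Nich,Warf}. For an exchange ring,
$\rV(R)$ is a refinement monoid \cite{AGOP}, and every projective right module
is a direct sum of modules of the form $eR$ with $e$ idempotent \cite{Warf}.
Hence $\nabla\rV(R)$ is a distributive \jzu-semilattice, and its ideal lattice
is isomorphic to the lattice of idempotent-generated ideals of $R$.

A poset is \emph{lower finite}, if all its principal ideals are finite. We say
that it has \emph{bounded meets}, if any two elements having both a common
upper bound and a common lower bound have a meet. All diagrams are
commutative, and the arrows of a diagram of semilattices are
\jzu-homomorphisms. A diagram of rings \emph{lifts} a diagram of semilattices
with respect to a functor, if its image under that functor is naturally
isomorphic to the given diagram.

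Every distributive \jz-semilattice is a direct limit of finite Boolean
semilattices and \jz-homomorphisms, see \cite{BFMD,GoWe}. We use this in the
following form.

\begin{lemma}\label{L:Triangle}
Let $T$ be a finite \jzu-subsemilattice of a distributive \jzu-semilattice
$S$. Then the inclusion map factors, by \jzu-homomorphisms, through a finite
Boolean semilattice.
\end{lemma}

\begin{proof}
As $T$ is finitely presented, there is such a factorization $T\to B\to S$ by
\jz-homomorphisms. Replace $B$ by the principal ideal generated by the image
of~$1$.
\end{proof}

For a set $Z$, we denote by $\La_Z$ the free associative $K$-algebra on $Z$.
Modules over $\La_Z$ are left modules. Every submodule of a free
$\La_Z$-module is free \cite{Cohn}. In particular, $\La_Z$ is hereditary and
coherent. Thus finitely generated submodules of finitely presented modules,
and kernels of homomorphisms between finitely presented modules, are finitely
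presented.

For a set $\Sigma$ of rectangular matrices over a ring $\La$, the
\emph{universal localization} $\Sigma^{-1}\La$ is the ring obtained by freely
adjoining a two-sided inverse of each member of $\Sigma$. By Bergman and Dicks
\cite{BeDi} (see also \cite[Chapter~4]{Scho}), a universal localization of a
hereditary ring is hereditary.

\section{Induced modules over free algebras}\label{S:Ind}

For $H\subseteq Z$ and a $\La_H$-module $N$, we put
 \[
 \Ind_H^ZN=\La_Z\otimes_{\La_H}N=\bigoplus_w wN,
 \]
where $w$ ranges over the empty word and the words in $Z$ whose last letter is
not in $H$. We identify $N$ with the summand of the empty word. The functor
$\Ind_H^Z$ is exact and preserves direct limits, and
 \begin{equation}\label{Eq:Adj}
 \Ext^n_{\La_Z}(\Ind_H^ZN,V)\cong\Ext^n_{\La_H}(N,V)\qquad(n=0,1)
 \end{equation}
for every $\La_Z$-module $V$. Extension of scalars along the retraction
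$\La_Z\to\La_H$ recovers $N$ from $\Ind_H^ZN$. Hence one of these modules is
finitely generated, or finitely presented, if{f} the other one is.

The next two lemmas are analogues of the theorems of Mackey and Kurosh;
compare with \cite{Berg74,Lewi}.

\begin{lemma}\label{L:Mackey}
Let $F,G\subseteq Z$, put $H=F\cap G$, and let $N$ be a $\La_G$-module. Then
the $\La_F$-submodule of $\Ind_G^ZN$ generated by $N$ is $\Ind_H^FN$, and it
has a free complement.
\end{lemma}

\begin{proof}
The summands $wN$, for $w$ a word in $F$, add up to $\Ind_H^FN$. Each of the
other words is uniquely $uw'$, where $u$ is a word in $F$ and the first letter
of $w'$ is not in $F$. So the remaining summands add up to the free
$\La_F$-module on the vector space $\bigoplus_{w'}w'N$.
\end{proof}

\begin{lemma}\label{L:Kurosh}
Every submodule $U$ of $\Ind_H^ZN$ is the direct sum of $\Ind_H^Z(U\cap N)$
and a free module.
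\end{lemma}

\begin{proof}
Factoring out $\Ind_H^Z(U\cap N)$, we are reduced to proving that $U$ is free
if $U\cap N=0$. Well-order $Z$ and a $K$-basis of $N$. The monomials $wb$, for
$b$ in that basis, form a $K$-basis of $\Ind_H^ZN$. We well-order them first
by the length of $w$, then lexicographically.

The leading monomial $\ell(x)$ of a nonzero $x\in U$ has nonempty word. For a
word $u$, the space $uN$ is spanned by combinations of monomials whose words
are no longer than $u$. It follows that $\ell(ux)=u\ell(x)$. Let $L$ be the
set of leading monomials of nonzero elements of $U$, and let $L_0$ consist of
the members of $L$ that are not of the form $um$ with $m\in L$ and $u$
nonempty. Every member of $L$ is uniquely $um$ with $m\in L_0$. Pick $x_m\in U$
with $\ell(x_m)=m$, for each $m\in L_0$. The leading monomials of the elements
$ux_m$ run through $L$ without repetition, so these elements form a $K$-basis
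of $U$. Thus $U$ is free on the $x_m$.
\end{proof}

\begin{notation}
Let $V$ be a $\La_Z$-module and let $H\subseteq Z$. We denote by $\cT_H(V)$ the
class of all finitely presented $\La_H$-modules $T$ with $\Hom_{\La_H}(T,V)=0$,
and by $\cE_H(V)$ the class of all finitely presented $\La_H$-modules $E$ with
$\Ext^1_{\La_H}(E,V)=0$.
\end{notation}

Both classes are closed under extensions. The first one is closed under
finitely presented quotients, and the second one, since $\La_H$ is hereditary,
under finitely generated submodules. If $V\neq0$, then a member of $\cT_H(V)$
has no nonzero free quotient, hence no nonzero homomorphism to a free module.

\begin{lemma}\label{L:KerCoker}
If $f\colon T\to E$ is a homomorphism with $T\in\cT_H(V)$ and $E\in\cE_H(V)$,
then $\ker f\in\cT_H(V)$ and $\coker f\in\cE_H(V)$.
\end{lemma}

\begin{proof}
The module $\im f$ lies in both classes. Now use the exact sequences
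 \begin{gather*}
 \Hom(T,V)\to\Hom(\ker f,V)\to\Ext^1(\im f,V),\\
 \Hom(\im f,V)\to\Ext^1(\coker f,V)\to\Ext^1(E,V).\qedhere
 \end{gather*}
\end{proof}

\begin{lemma}\label{L:Restr}
Let $H\subseteq G$, let $V$ be a $\La_G$-module, and let $N$ be a direct limit
of members of $\cE_G(V)$. Then every homomorphism from a finitely presented
$\La_H$-module to $N$ factors through a member of $\cE_H(V)$.
\end{lemma}

\begin{proof}
The homomorphism factors through a finitely generated $\La_H$-submodule $N'$
of some $E\in\cE_G(V)$. The image of the canonical map $\Ind_H^GN'\to E$
belongs to $\cE_G(V)$. In particular it is finitely presented, so the kernel is
finitely generated. The kernel meets $N'$ trivially, so it is free by
Lemma~\ref{L:Kurosh}. Hence $\Ind_H^GN'\in\cE_G(V)$, and $N'\in\cE_H(V)$ by
\eqref{Eq:Adj}.
\end{proof}

\begin{lemma}\label{L:Factor}
Let $H\subseteq F$, let $V$ be a nonzero $\La_F$-module, let $T\in\cT_F(V)$,
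and let $N$ be a $\La_H$-module. Then every homomorphism
$f\colon T\to\Ind_H^FN$ factors as
 \[
 T\xrightarrow{\ h\ }\Ind_H^FN_0\xrightarrow{\ \Ind g\ }\Ind_H^FN,
 \]
with $h$ surjective, $N_0\in\cT_H(V)$, and $g\colon N_0\to N$. If every
homomorphism from a finitely presented module to $N$ factors through a member
of $\cE_H(V)$, then we may also require that $N_0\in\cE_H(V)$.
\end{lemma}

\begin{proof}
Since $T$ is finitely presented, $f$ factors through the map induced by some
homomorphism $N_1\to N$ with $N_1$ finitely presented. Under the additional
assumption we take $N_1\in\cE_H(V)$. As $T$ has no nonzero free quotient,
Lemma~\ref{L:Kurosh} shows that the image of $T$ in $\Ind_H^FN_1$ is
$\Ind_H^FN_0$, for some submodule $N_0$ of $N_1$. This submodule is finitely
generated, thus finitely presented, and it lies in $\cE_H(V)$ if $N_1$ does.
Finally, $\Hom(N_0,V)\cong\Hom(\Ind_H^FN_0,V)$ embeds into $\Hom(T,V)=0$.
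\end{proof}

\section{An amalgamation theorem}\label{S:Amalg}

An $m\times n$ matrix $s$ over $\La_H$ defines, for every $\La_H$-module $V$, a
linear map $s_V\colon V^n\to V^m$ on columns. We say that $s$ is
\emph{injective on $V$}, or \emph{surjective on $V$}, if $s_V$ is.

\begin{definition}
Let $V$ and $V'$ be modules over free algebras containing $\La_H$. We write
$V\sqsubseteq_HV'$, if every matrix over $\La_H$ which is injective on $V$ is
injective on $V'$, and every matrix over $\La_H$ which is surjective on $V$ is
surjective on $V'$. We write $V\equiv_HV'$, if $V\sqsubseteq_HV'$ and
$V'\sqsubseteq_HV$.
\end{definition}

The relation $\equiv_H$ is compatible with direct sums, and repeating a summand
does not change the class of a direct sum. Any two nonzero modules are
related by $\equiv_\varnothing$.

\begin{lemma}\label{L:Types}
For $V\neq0$, the relation $V\sqsubseteq_HV'$ holds if{f}
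$\cT_H(V)\subseteq\cT_H(V')$ and $\cE_H(V)\subseteq\cE_H(V')$.
\end{lemma}

\begin{proof}
An $m\times n$ matrix $s$ defines a homomorphism $\La_H^m\to\La_H^n$ on rows.
Let $W$ be its cokernel. Its image is free, so its kernel is a free direct
summand, say of rank $r$. For every $\La_H$-module $X$,
 \[
 \ker s_X\cong\Hom(W,X)\quad\text{and}\quad
 \coker s_X\cong\Ext^1(W,X)\oplus X^r.
 \]
Every finitely presented $W$ arises in this way with $r=0$. The conclusion
follows.
\end{proof}

The following result is the core of the paper.

\begin{theorem}\label{T:Amalg}
Let $\cF$ be a set of subsets of a set $Z$, and let $V_F$ be a nonzero
$\La_F$-module, for each $F\in\cF$. Suppose that $V_F\equiv_{F\cap G}V_G$ for
all $F,G\in\cF$. Then there exists a nonzero $\La_Z$-module $V$ such that
$V\equiv_FV_F$ for all $F\in\cF$.
\end{theorem}

We first prove one half of it.

\begin{proposition}\label{P:Half}
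Under the assumptions of Theorem~\textup{\ref{T:Amalg}}, let $G_0\in\cF$. Then
there exists a $\La_Z$-module $X$, containing $V_{G_0}$ as a
$\La_{G_0}$-submodule, such that $V_F\sqsubseteq_FX$ for all $F\in\cF$.
\end{proposition}

\begin{proof}
Put $\cT_F=\cT_F(V_F)$ and $\cE_F=\cE_F(V_F)$. We call a $\La_F$-module
\emph{$F$-torsion-free}, if it receives no nonzero homomorphism from a member
of $\cT_F$. We call a $\La_Z$-module \emph{good}, if it is $F$-torsion-free for
every $F\in\cF$.

Let $F,G\in\cF$ and put $H=F\cap G$. By Lemma~\ref{L:Types},
 \begin{equation}\label{Eq:Compat}
 \cT_H(V_F)=\cT_H(V_G)\quad\text{and}\quad\cE_H(V_F)=\cE_H(V_G).
 \end{equation}
If $N_0\in\cT_H(V_F)$, it follows that $\Ind_H^GN_0\in\cT_G$. Therefore
 \begin{equation}\label{Eq:NoMap}
 \Hom_{\La_H}(N_0,Y)=0\quad\text{if }N_0\in\cT_H(V_F)
 \text{ and }Y\text{ is $G$-torsion-free}.
 \end{equation}

\begin{claim}\label{Cl:Start}
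The module $\Ind_G^ZV_G$ is good, for every $G\in\cF$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $F\in\cF$, $T\in\cT_F$, and $H=F\cap G$. By Lemma~\ref{L:Mackey}, any
$\La_F$-homomorphism $T\to\Ind_G^ZV_G$ takes its values in $\Ind_H^FV_G$. By
Lemma~\ref{L:Factor}, it factors through $\Ind g$ for some
$g\colon N_0\to V_G$ with $N_0\in\cT_H(V_F)$. By \eqref{Eq:NoMap}, $g=0$.
\end{proof}

\begin{claim}\label{Cl:One}
Let $X$ be a $G$-torsion-free $\La_G$-module, let $E\in\cE_G$, and let
$\xi\in\Ext^1_{\La_G}(E,X)$. Then there is a $G$-torsion-free $\La_G$-module
$X^+\supseteq X$ such that $\xi$ vanishes in $\Ext^1_{\La_G}(E,X^+)$ and
$X^+/X$ is a direct limit of members of $\cE_G$.
\end{claim}

\begin{proof}[Proof of Claim]
Represent $\xi$ by an exact sequence $0\to X\to X_1\xrightarrow{\pi}E\to0$.
Let $T\in\cT_G$ and $f\colon T\to X_1$. By Lemma~\ref{L:KerCoker},
$\ker(\pi f)\in\cT_G$. Since $f$ maps this kernel into $X$, it annihilates it.
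So $f(T)$ meets $X$ trivially, and it is isomorphic to $\im(\pi f)$, which
belongs to $\cT_G$.

It follows that the submodules $U\subseteq X_1$ that belong to $\cT_G$ form a
directed family, whose union $t$ meets $X$ trivially. Put $X^+=X_1/t$. The
class $\xi$ already vanishes over $X_1$. The module $X^+/X$ is the direct limit
of the $E/\pi(U)$, which lie in $\cE_G$ by Lemma~\ref{L:KerCoker}.

Finally, a homomorphism from $T\in\cT_G$ to $X^+$ factors through some $X_1/U$.
The pullback of $T\to X_1/U\leftarrow X_1$ is an extension of $T$ by $U$, so it
lies in $\cT_G$, and its image in $X_1$ is contained in $t$. Hence the
homomorphism is zero.
\end{proof}

The main point is that this enlargement, made for the sake of $G$, creates no
torsion for any other member of $\cF$.

\begin{claim}\label{Cl:All}
Let $X$ be a good $\La_Z$-module, and let $X^+$ be as in
Claim~\textup{\ref{Cl:One}}. Then there is a good $\La_Z$-module
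$X'\supseteq X$ such that $X\subseteq X^+\subseteq X'$ as $\La_G$-modules.
\end{claim}

\begin{proof}[Proof of Claim]
Put $N=X^+/X$. Let $X'$ be the pushout of the inclusion
$\Ind_G^ZX\to\Ind_G^ZX^+$ and the multiplication map $\Ind_G^ZX\to X$. We get
an exact sequence of $\La_Z$-modules
 \[
 0\longrightarrow X\longrightarrow X'\xrightarrow{\ \nu\ }\Ind_G^ZN
 \longrightarrow0.
 \]
The canonical $\La_G$-homomorphism $X^+\to X'$ is the identity on $X$ and
induces the inclusion of $N$ into $\Ind_G^ZN$. So it identifies $X^+$ with
$\nu^{-1}(N)$.

Let $F\in\cF$, $H=F\cap G$, $T\in\cT_F$, and let $f\colon T\to X'$ be a
$\La_F$-homomorphism. By Lemma~\ref{L:Mackey}, $\nu f$ takes its values in
$\Ind_H^FN$. By Lemma~\ref{L:Restr} and \eqref{Eq:Compat}, the second part of
Lemma~\ref{L:Factor} applies, with $V=V_F$. Thus $\nu f=(\Ind g)\circ h$, where
$h\colon T\to\Ind_H^FN_0$ is surjective, $g\colon N_0\to N$, and
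$N_0\in\cT_H(V_F)\cap\cE_H(V_F)$.

Since $\Ind_H^FN_0\in\cE_F$, Lemma~\ref{L:KerCoker} gives $\ker h\in\cT_F$. Now
$f$ maps $\ker h$ into the good module $X$, hence to zero. So $f=f'h$ for some
$f'\colon\Ind_H^FN_0\to X'$, and $\nu f'=\Ind g$. In particular,
$f'(N_0)\subseteq\nu^{-1}(N)=X^+$. By \eqref{Eq:NoMap}, $f'(N_0)=0$. As $N_0$
generates the domain of $f'$, we obtain $f=0$.
\end{proof}

The union of a chain of good modules is good. Therefore, by a transfinite
iteration of Claims~\ref{Cl:One} and \ref{Cl:All}, every good module $X$ is
contained in a good module $X^\sharp$ such that the map
$\Ext^1_{\La_G}(E,X)\to\Ext^1_{\La_G}(E,X^\sharp)$ is zero for all $G\in\cF$ and
all $E\in\cE_G$. Using Claim~\ref{Cl:Start}, put $X_0=\Ind_{G_0}^ZV_{G_0}$,
$X_{n+1}=X_n^\sharp$, and $X=\bigcup_{n<\omega}X_n$. Then $X$ is good. Since
$\Ext^1_{\La_G}(E,-)$ preserves direct limits for finitely presented $E$, we
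also have $\cE_G\subseteq\cE_G(X)$ for all $G\in\cF$. We conclude by
Lemma~\ref{L:Types}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Amalg}}]
We may assume that $\cF\neq\varnothing$. For a module $Y$ over a free algebra,
let $Y^*=\Hom_K(Y,K)$, with each letter acting by its transpose. For a matrix
$s$, let $s^*$ be obtained by transposing $s$ and reversing all words. Then
$s^{**}=s$, and $s^*$ acts on $Y^*$ as the transpose of $s_Y$. Hence $s$ is
injective on $Y$ if{f} $s^*$ is surjective on $Y^*$, and $s$ is surjective on
$Y$ if{f} $s^*$ is injective on $Y^*$.

In particular, the family $(V_F^*)_{F\in\cF}$ also satisfies the assumptions.
For each $G\in\cF$, Proposition~\ref{P:Half} provides $\La_Z$-modules
$X_G\supseteq V_G$ and $Y_G\supseteq V_G^*$ with $V_F\sqsubseteq_FX_G$ and
$V_F^*\sqsubseteq_FY_G$ for all $F\in\cF$. The last relation implies
$V_F\sqsubseteq_FY_G^*$. So the module
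 \[
 V=\bigoplus_{G\in\cF}(X_G\oplus Y_G^*)
 \]
satisfies $V_F\sqsubseteq_FV$ for all $F\in\cF$. Conversely, let $s$ be a matrix
over $\La_F$. If $s$ is not injective on $V_F$, then it is not injective on
$X_F$. If $s$ is not surjective on $V_F$, then $s^*$ is not injective on
$Y_F$, so $s$ is not surjective on $Y_F^*$. Therefore $V\sqsubseteq_FV_F$.
\end{proof}

\section{The building blocks}\label{S:Blocks}

By a \emph{block} we mean an algebra of the form
 \[
 Q=\End_K(U)/\{x\mid\operatorname{rank}x<\kappa\},
 \]
where $U$ is a vector space of infinite dimension $\kappa$. A block is regular,
and it is clean because $\End_K(U)$ is clean \cite{NVZ}. Every nonzero
principal right ideal of $Q$ is isomorphic to $Q$, and $Q\cong Q^2$. Thus
$\rV(Q)$ is the two-element semilattice. A homomorphism $\La_Z\to Q$ makes $Q$
a $\La_Z$-module, and a matrix is bijective on this module if{f} its image
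is invertible over $Q$.

\begin{lemma}\label{L:Block}
For every nonzero $\La_Z$-module $V$, there are a block $Q$ and a $K$-algebra
homomorphism $\La_Z\to Q$ such that $Q\equiv_ZV$.
\end{lemma}

\begin{proof}
Choose an infinite $\kappa\geq\dim V$, let $U$ be the direct sum of $\kappa$
copies of $V$, and let $Q$ be the corresponding block. Let $s$ be an $m\times n$
matrix over $\La_Z$. If $s$ is injective (resp., surjective) on $V$, then it
has a left (resp., right) inverse over $\End_K(U)$, hence over $Q$. If $s$ is
not injective on $V$, then $sc=0$ for some $c\colon U\to U^n$ of rank $\kappa$,
and $c$ gives a nonzero column over $Q$. If $s$ is not surjective on $V$, then
$bs=0$ for some $b\colon U^m\to U$ of rank $\kappa$, and $b$ gives a nonzero
row over $Q$. In these two cases $s$ is not injective (resp., not surjective)
on $Q$.
\end{proof}

\begin{lemma}\label{L:Local}
Let $P=\prod_{p\in A}Q_p$ be a finite product of blocks and let
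$\pi\colon\La_Z\to P$ be a surjective homomorphism. Let $\Sigma$ be the set of
all matrices $s$ over $\La_Z$ such that $\pi(s)$ is invertible, and put
$R=\Sigma^{-1}\La_Z$. Then the following statements hold:
\begin{enumerate}
\item For every $C\subseteq A$, there is $x_C\in\La_Z$, right invertible in
$R$, such that $C$ is the set of all $p\in A$ for which $x_C$ is not injective
on $Q_p$.
\item The map $[E]\mapsto\{p\in A\mid E\otimes_RQ_p\neq0\}$ is an isomorphism
from $\rV(R)$ onto $(\Pow(A),\cup)$. It sends the class of the kernel of
$x_C\colon R\to R$ to $C$.
\item The ring $R$ is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the kernel of the surjection $R\to P$ induced by $\pi$. We recall
the standard argument showing that $J$ is contained in the Jacobson radical,
cf.\ \cite{Cohn}. The set $\Sigma$ contains the identity matrices, and it
contains every block triangular matrix whose diagonal blocks are in $\Sigma$.
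Hence the elements $bs^{-1}c$, for $s\in\Sigma$, a row $b$ and a column $c$
over $\La_Z$, form a subring of $R$. This subring contains the generators of
$R$, so it equals $R$. If $x=bs^{-1}c\in J$, then the matrix
$\left(\begin{smallmatrix}s&c\\ b&1\end{smallmatrix}\right)$ is equivalent over
$R$ to $\left(\begin{smallmatrix}s&0\\ 0&1-x\end{smallmatrix}\right)$. So it is
invertible over $P$, thus it belongs to $\Sigma$, and $1-x$ is a unit.

(1) Each block contains a right invertible element which is not a unit. Choose
$x_C$ so that the coordinates of $\pi(x_C)$ are such elements on $C$, and are
equal to $1$ off $C$. Being right invertible modulo $J$, $x_C$ is right
invertible in $R$.

(2) The map in question is $\rV(R)\to\rV(P)\cong\Pow(A)$. It is one-to-one
because $J$ is contained in the radical. Left multiplication by $x_C$ is a
split epimorphism. So its kernel is a finitely generated projective module,
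whose tensor product with $Q_p$ is the kernel of $x_C$ on $Q_p$.

(3) Let $\varepsilon\in P$ be idempotent. By (2), there are finitely generated
projective $R$-modules $E$ and $E'$ that reduce to $\varepsilon P$ and
$(1-\varepsilon)P$. The resulting isomorphism $(E\oplus E')\otimes_RP\to P$
lifts to a homomorphism $E\oplus E'\to R$, which is an isomorphism by
Nakayama's Lemma. The projection onto the image of $E$ is an idempotent
lifting $\varepsilon$. Since $P$ is clean and every preimage of a unit is a
unit, $R$ is clean.
\end{proof}

\section{The representation theorem}\label{S:Main}

\begin{theorem}\label{T:Main}
Let $I$ be a lower finite poset with bounded meets. Then every $I$-indexed
diagram of distributive \jzu-semilattices is lifted, with respect to $\rV$, by
a diagram of clean, hereditary $K$-algebras, each of which is a universal
localization of a free algebra.
\end{theorem}

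The Main Theorem is the case where $I$ has one element.

\begin{proof}
Denote the diagram by $(S_i,f_{ij})$, where $f_{ij}\colon S_i\to S_j$ for
$i\leq j$.

\smallskip
\emph{Step 1: all $S_i$ are finite and Boolean.}
Write $S_i=\Pow(A_i)$, with the $A_i$ pairwise disjoint. For $i\leq j$ and
$p\in A_j$, put
 \[
 A_i(p)=\{q\in A_i\mid p\in f_{ij}(\{q\})\}.
 \]
This set is nonempty since $f_{ij}$ preserves the unit, and
 \begin{equation}\label{Eq:Trans}
 A_h(p)=\bigcup_{q\in A_i(p)}A_h(q),\quad\text{for }h\leq i\leq j.
 \end{equation}
By induction on $j$, we construct pairwise disjoint nonempty sets $Y_j$,
blocks $Q_p$ for $p\in A_j$, and surjective homomorphisms
 \[
 \pi_j\colon\La_{Z_j}\to\prod_{p\in A_j}Q_p,\quad\text{where }
 Z_j=\bigcup_{i\leq j}Y_i,
 \]
in such a way that
 \begin{equation}\label{Eq:Induct}
 Q_p\equiv_{Z_i}\bigoplus_{q\in A_i(p)}Q_q,\quad
 \text{for all }i<j\text{ and }p\in A_j.
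 \end{equation}

Suppose this done below $j$, and put $Z=\bigcup_{i<j}Y_i$. Fix $p\in A_j$. For
$i<j$, consider the nonzero $\La_{Z_i}$-module $V_i=\bigoplus_{q\in A_i(p)}Q_q$.
By the induction hypothesis and \eqref{Eq:Trans}, $V_i\equiv_{Z_h}V_h$ whenever
$h\leq i<j$. Now let $i,i'<j$. If they have no common lower bound, then
$Z_i\cap Z_{i'}=\varnothing$. Otherwise they have a meet $h$, and
$Z_i\cap Z_{i'}=Z_h$. In both cases $V_i\equiv_{Z_i\cap Z_{i'}}V_{i'}$.
Theorem~\ref{T:Amalg} and Lemma~\ref{L:Block} thus provide a block $Q_p$ and a
homomorphism $\La_Z\to Q_p$ satisfying \eqref{Eq:Induct}. Having done this for
all $p\in A_j$, we take a set $Y_j$ of new variables, and we obtain $\pi_j$ by
sending $Y_j$ bijectively onto $\prod_{p\in A_j}Q_p$. This completes the
induction.

Let $\Sigma_j$ and $R_j=\Sigma_j^{-1}\La_{Z_j}$ be associated with $\pi_j$ as in
Lemma~\ref{L:Local}. So $R_j$ is clean and $\rV(R_j)\cong S_j$. By
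\eqref{Eq:Induct}, $\Sigma_i\subseteq\Sigma_j$ for $i\leq j$. Hence the
inclusions $Z_i\subseteq Z_j$ induce homomorphisms $R_i\to R_j$, which form a
diagram.

Let $i<j$ and $C\subseteq A_i$. The element of $\rV(R_i)$ corresponding to $C$
is the class of the kernel $E$ of $x_C\colon R_i\to R_i$. For $p\in A_j$, the
module $E\otimes_{R_i}Q_p$ is the kernel of $x_C$ on $Q_p$. By
\eqref{Eq:Induct}, it is nonzero if{f} $C$ meets $A_i(p)$, that is, if{f}
$p\in f_{ij}(C)$. So the map $\rV(R_i)\to\rV(R_j)$ corresponds to $f_{ij}$.

\smallskip
\emph{Step 2: the general case.}
Let $\Omega$ be an infinite set containing all $S_i$, and let $I'$ be the
product of $I$ with the lattice of finite subsets of $\Omega$. Then $I'$ is
lower finite and has bounded meets. By induction on $u=(i,X)\in I'$, we
construct a finite Boolean semilattice $B_u$ and a \jzu-homomorphism
$\varepsilon_u\colon B_u\to S_i$. Let $T_u$ be the \jzu-subsemilattice of $S_i$
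generated by $X\cap S_i$ and the sets $f_{hi}\varepsilon_v(B_v)$, for
$v=(h,X')<u$. It is finite, so Lemma~\ref{L:Triangle} factors its inclusion as
 \[
 T_u\xrightarrow{\ \eta_u\ }B_u\xrightarrow{\ \varepsilon_u\ }S_i.
 \]
For $v=(h,X')<u$, put $g_{vu}=\eta_uf_{hi}\varepsilon_v$, and let $g_{uu}$ be the
identity. Then $\varepsilon_ug_{vu}=f_{hi}\varepsilon_v$, from which it follows
that $(B_u,g_{vu})$ is a diagram.

For fixed $i$, the ranges of the maps $\varepsilon_{(i,X)}$ cover $S_i$. Two
elements of $B_{(i,X)}$ with the same image in $S_i$ are identified in
$B_{(i,X')}$ whenever $X\subsetneq X'$. Thus $S_i=\varinjlim_XB_{(i,X)}$,
naturally in $i$.

Lift $(B_u,g_{vu})$ as in Step~1, and put $R_i=\varinjlim_XR_{(i,X)}$. These
algebras are clean, and they form an $I$-indexed diagram. It lifts the given
one, because $\rV$ preserves direct limits. Finally, $R_i$ is the universal
localization of the free algebra on $\bigcup_XZ_{(i,X)}$ at
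$\bigcup_X\Sigma_{(i,X)}$, so it is hereditary.
\end{proof}

\begin{remark}\label{Rk:Size}
In the Main Theorem one can arrange that $|R|\leq|S|+|K|+\aleph_0$. Indeed,
the properties of a block used after Lemma~\ref{L:Block} are first-order: it
is regular and clean, it has an idempotent other than $0$ and $1$, and all its
nonzero idempotents are equivalent. Injectivity and surjectivity of a given
matrix are also first-order. So at each stage of Step~1 we may replace $Q_p$ by
an elementary subalgebra, of size at most $|K|+\aleph_0$, containing the image
of $\La_Z$.
\end{remark}

\section{An unliftable diagram}\label{S:Exple}

We now show that bounded meets are necessary in Theorem~\ref{T:Main}. For
related obstructions, involving simplicial monoids, see \cite{Wehr13}.

Let $I_0$ be the six-element poset given by $0<\alpha,\beta<y,z<t$. We put
$B_y=B_z=\Pow(\{1,2,3,4\})$. Let $B_0$, $B_\alpha$, $B_\beta$ be its Boolean
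subalgebras with respective sets of atoms
 \[
 \{\{1,2,3,4\}\},\qquad\{\{1\},\{2,3\},\{4\}\},\qquad\{\{1,2\},\{3,4\}\}.
 \]
The arrows between these five semilattices are the inclusions. We put
$B_t=\Pow(\{1,2,3,4,5\})$ and
 \[
 f_{yt}(C)=\begin{cases}C,&\text{if }C\subseteq\{2\},\\
 C\cup\{5\},&\text{otherwise,}\end{cases}\qquad
 f_{zt}(C)=\begin{cases}C,&\text{if }C\subseteq\{3\},\\
 C\cup\{5\},&\text{otherwise.}\end{cases}
 \]
These two maps are \jzu-embeddings, and they agree on $B_\alpha\cup B_\beta$.
So we obtain an $I_0$-indexed diagram $\vec B$.

\begin{proposition}\label{P:NoLift}
The restriction of $\vec B$ to $I_0\setminus\{0\}$ has no lifting, with respect
to $\nabla\rV$, by exchange rings.
\end{proposition}

\begin{proof}
Suppose that $(R_i)$ is such a lifting. We denote an element and its images by
the same letter. By refinement in $\rV(R_\alpha)$, there are orthogonal
idempotents $e_1,e_2,e_3\in R_\alpha$ with sum $1$ and supports $\{1\}$,
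$\{2,3\}$, $\{4\}$. Likewise there is an idempotent $f\in R_\beta$ such that
$f$ and $1-f$ have supports $\{1,2\}$ and $\{3,4\}$. Put $e=e_1+e_2$. Let
$\overline R$ be the quotient of $R_t$ by the ideal generated by all
idempotents whose support omits $5$. The support of $e_2$ in $R_t$ is
$\{2,3,5\}$, so $e_2\neq0$ in $\overline R$.

Put $x=f(1-e_1)f\in R_y$, and choose an idempotent $g\in xR_y$ with
$1-g\in(1-x)R_y$. The support of $g$ is contained in
$\{1,2\}\cap\{2,3,4\}=\{2\}$. So $g$ vanishes in $\overline R$, and $1-x$ has a
right inverse $u$ there. Multiplying on the left by $f$, we get
 \[
 fe_1fu=f\quad\text{in }\overline R.
 \]
The symmetric argument applies to $x'=e(1-f)e\in R_z$, since
$\{1,2,3\}\cap\{3,4\}=\{3\}$. It shows that $1-x'$ has a left inverse $v$ in
$\overline R$, whence
 \[
 vefe=e\quad\text{in }\overline R.
 \]
The element $w=e_2-e_1fue_2$ of $\overline R$ satisfies $ew=w$ and $fw=0$. Hence
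$w=vefew=0$, and $e_2=e_2w=0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:Posets}
For a lower finite poset $I$, the following are equivalent:
\begin{enumerate}
\item Every $I$-indexed diagram of distributive \jzu-semilattices is lifted,
with respect to $\rV$, by clean hereditary $K$-algebras.
\item Every $I$-indexed diagram of finite Boolean semilattices and
\jzu-embeddings is lifted, with respect to $\nabla\rV$, by exchange rings.
\item The poset $I$ has bounded meets.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:Main}, (3) implies (1), and (1) trivially implies (2).
Suppose that $y,z\in I$ have a common upper bound $t$ and a common lower bound,
but no meet. The finite set of their common lower bounds has two distinct
maximal elements $\alpha$ and $\beta$. No element lies both above $\alpha,\beta$
and below $y,z$.

Define $\varphi\colon I\to I_0$ as follows. If $x$ lies above neither $\alpha$
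nor $\beta$, put $\varphi(x)=0$. If it lies above exactly one of them, let
$\varphi(x)$ be that one. If it lies above both, put $\varphi(x)=y$ when
$x\leq y$, $\varphi(x)=z$ when $x\leq z$, and $\varphi(x)=t$ otherwise. This map
is well defined and order-preserving, and it fixes $\alpha,\beta,y,z,t$. By
Proposition~\ref{P:NoLift}, the diagram $\vec B\circ\varphi$ violates (2).
\end{proof}

\section{Consequences for ideal lattices}\label{S:Coroll}

\begin{corollary}\label{C:Lattices}
For a lattice $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is distributive and algebraic, and its unit is compact.
\item $L$ is isomorphic to the lattice of idempotent-generated ideals of an
exchange ring.
\item $L$ is isomorphic to the lattice of idempotent ideals of a clean
hereditary $K$-algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
In a hereditary exchange ring $R$, an ideal $J$ is idempotent if{f} it is
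generated by idempotents. Indeed, suppose that $J=J^2$. The projective right
module $J$ is isomorphic to a direct sum $\bigoplus_\lambda e_\lambda R$ with
the $e_\lambda$ idempotent, so $J\subseteq\sum_\lambda Re_\lambda R$. Since
$J=J^2$, every homomorphism $J\to R$ has its image in $J$, so all $e_\lambda$
belong to $J$. The converse is obvious.

Thus (3) implies (2). We saw in Section~\ref{S:Basic} that (2) implies (1). To
deduce (3) from (1), apply the Main Theorem to the semilattice of compact
elements of $L$.
\end{proof}

\begin{corollary}\label{C:Nonunital}
Every distributive \jz-semilattice $S$ is isomorphic to $\rV(J)$, for some not
necessarily unital exchange $K$-algebra $J$.
\end{corollary}

\begin{proof}
Adjoining a new largest element to $S$ preserves distributivity. Represent the
result as $\rV(R)$, and let $J$ be the ideal of $R$ generated by the
idempotents whose support lies in $S$. Then $\rV(J)\cong S$, and an ideal of an
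exchange ring is an exchange ring in the sense of \cite{Ara97}.
\end{proof}

By \cite{RTW}, some distributive algebraic lattice with compact unit and
$\aleph_2$ compact elements is not the lattice of all ideals of any ring. With
Remark~\ref{Rk:Size}, this gives the following.

\begin{corollary}\label{C:Al2}
There exists a clean hereditary ring of cardinality $\aleph_2$ whose lattice of
idempotent-generated ideals is not isomorphic to the lattice of all ideals of
any ring. In particular, its ideal semilattice is not that of any regular ring.
\end{corollary}

Three natural strengthenings of the Main Theorem are therefore false. By
Corollary~\ref{C:Al2}, one cannot require all ideals of $R$ to be generated by
idempotents. By \cite{Wehr04}, one cannot require $R$ to have finite stable
rank, even when only $\nabla\rV(R)$ is prescribed. By
Proposition~\ref{P:NoLift}, one cannot make $R$ depend functorially on $S$,
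even on embeddings of finite Boolean semilattices.

\section{Open problems}\label{S:Pbs}

Our construction uses large radicals, and it makes no attempt to keep them
nil. Recall that a ring is \emph{$\pi$-regular}, if every element has a
von~Neumann regular power. This class lies between regular rings and exchange
rings.

\begin{problem}
Is every distributive \jzu-semilattice the ideal semilattice of a $\pi$-regular
ring?
\end{problem}

The obstruction of \cite{Wehr04} does not distinguish between finite values of
the stable rank. The next question is a ring-theoretical relative of Problem~2
in that paper.

\begin{problem}
Is the ideal semilattice of an exchange ring of finite stable rank always the
ideal semilattice of an exchange ring of stable rank one?
\end{problem}

\end{document}
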